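# A short proof of the rigidification theorem for enriched quasicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gindi proved that the coherent nerve is a right Quillen equivalence from categories enriched in simplicial presheaves on a regular Cartesian Reedy category $C$ to $\Theta[C]$-sets, and that it remains one after any Cartesian localization. We give a short direct proof, based on the fact that a rigidification is a free category in each simplicial degree. The proof does not assume the classical comparison of quasicategories with simplicial categories, and so reproves it. It also extends to every small category $C$ with a terminal object.

## 1. The theorem

### Setting

Let $C$ be a small category with a terminal object $*$. Write $\widehat C$ for presheaves of sets on $C$, and identify each object with its representable. Let $\mathcal V$ be the category of simplicial presheaves on $C$, with the injective model structure.

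A $\mathcal V$-category $D$ is a presheaf $c\mapsto D\langle c\rangle$ of simplicial categories with a constant set of objects. Colimits of $\mathcal V$-categories are computed separately at each $c$. The $m$-simplices of $D$ form a $\widehat C$-category $D_m$. We regard $\widehat C$-categories as discrete $\mathcal V$-categories.

For $A_1,\dots,A_n\in\mathcal V$, let $[n](A)=[n](A_1,\dots,A_n)$ be the $\mathcal V$-category with objects $0,\dots,n$ whose hom-object from $i$ to $j$ is $A_{i+1}\times\dots\times A_j$ if $i\le j$, and empty otherwise. The objects $[n](c_1,\dots,c_n)$ with $c_j\in C$ span a full subcategory $\Theta=\Theta[C]$.

A $\widehat C$-category $B$ has a *strict nerve* $NB=\operatorname{Hom}(-,B)\in\widehat\Theta$. In particular, the $N\theta$ with $\theta\in\Theta$ are the representables. A cell of $NB$ of shape $[p](d_1,\dots,d_p)$ is a string $(f_1,\dots,f_p)$ with $f_i\in B(x_{i-1},x_i)(d_i)$. For $B=[n](A)$, such a cell is a pair $(\alpha,a)$, where $\alpha:[p]\to[n]$ is monotone and
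$$a_j\in A_j(d_i)\qquad\text{for }\alpha(i-1)<j\le\alpha(i).$$

For $0<k<n$ and inclusions $A'_j\subseteq A_j$ in $\widehat C$, the *labelled horn*
$$\Lambda^n_k(A,A')\subseteq N[n](A)$$
consists of the cells $(\alpha,a)$ such that $\alpha\in\Lambda^n_k$ or some $a_j$ lies in $A'_j$. Let $E^m$ be the nerve of the $\widehat C$-category with objects $0,\dots,m$ and all hom-objects terminal.

Gindi assumes that $C$ is *regular Cartesian Reedy*. After passing to a skeleton, his axioms give the following condition, which we assume until §8. The terminology is recalled in §2.

> **(R)** $C$ is an Eilenberg–Zilber category. Every nondegenerate map $c\to c_1\times\dots\times c_r$ in $\widehat C$, with $r\ge0$, is a monomorphism and satisfies $\dim c\le\sum\dim c_i$.

The *horizontal Joyal model structure* on $\widehat\Theta$ is the Cisinski model structure generated by the interval $E^1$ and the set $\mathcal J$ of all inclusions
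$$\Lambda^n_k(c,\partial c)\subseteq N[n](c_1,\dots,c_n).$$
For $C=*$ it is the Joyal model structure.

Let $\mathfrak C_\Delta$ be the usual rigidification functor from simplicial sets to simplicial categories. It preserves colimits, and $\mathfrak C_\Delta(\Delta^n)(i,j)=NP_{ij}$. Here $P_{ij}$ is the poset of subsets of $[i,j]$ containing $i$ and $j$, ordered by inclusion, and composition is union.

For $X\in\widehat\Theta$, put
$$X\langle c\rangle_n=X([n](c,\dots,c)),\qquad(\mathfrak CX)\langle c\rangle=\mathfrak C_\Delta(X\langle c\rangle).$$
Note that $(NB)\langle c\rangle$ is the ordinary nerve of $B\langle c\rangle$. The functor $\mathfrak C$ preserves colimits. Its right adjoint is the *coherent nerve*, $(\mathfrak ND)(\theta)=\operatorname{Hom}(\mathfrak CN\theta,D)$.

Finally, let $\Sigma$ (Gindi's $\Sigma_R$) be the colimit-preserving functor from $\mathcal V$ to bipointed objects of $\widehat\Theta$ given by
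$$\Sigma(c\times\Delta^n)=N[n+1](*,\dots,*,c)\,/\,N[n](*,\dots,*).$$

**Theorem 1** (Gindi [G, Theorems 2.8.4 and 3.1.8]).

**(A)** *The adjunction $\mathfrak C:\widehat\Theta\rightleftarrows\mathrm{Cat}_{\mathcal V}:\mathfrak N$ is a Quillen equivalence.*

**(B)** *Let $S$ be a set of monomorphisms such that the left Bousfield localization $\mathcal V_S$ is a Cartesian model category. Then $\mathfrak C:L_{\Sigma S}\widehat\Theta\rightleftarrows\mathrm{Cat}_{\mathcal V_S}:\mathfrak N$ is a Quillen equivalence.*

### Earlier proofs

Part (A) for $C=*$ is due to Joyal and to Lurie [HTT, 2.2.5.1], who deduces it from straightening. Dugger and Spivak [DS] proved it using necklaces; [HHR] contains a streamlined account of their mapping-space comparison.

In the enriched setting, Bergner and Rezk [BR2] connect $\Theta_n$-spaces to enriched categories by a zigzag of Quillen equivalences. Haugseng [Ha] proves a general rectification theorem for enriched $\infty$-categories. Moser, Rasekh and Rovelli [MRR] obtain a coherent nerve equivalence for Segal category objects, building on necklaces and [BR2].

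The only proof I know of Theorem 1 itself is Gindi's. He develops Oury's corner-tensor calculus, proves that the horizontal model structure is Cartesian, characterizes its fibrant objects, and compares it with Rezk's $\Theta[C]$-spaces. He then compares mapping objects using the Dugger–Spivak theorems on necklaces and gadgets.

### What is new

The proof below needs none of those steps. It uses no result of [G] and no earlier rectification theorem. It rests on two equivalences:
$$\mathbf R\mathfrak N(D)\simeq\operatorname*{hocolim}_{[m]\in\Delta^{op}}N(D_m),\qquad N((\mathfrak CX)_m)\simeq\operatorname{Sp}G_mX.$$
Here $G_mX$ is a graph that freely generates $(\mathfrak CX)_m$, and $\operatorname{Sp}$ regards a graph as an object of $\widehat\Theta$. The functor $\operatorname{Sp}G_m$ preserves colimits and monomorphisms, so the derived unit can be checked cell by cell. This reduces it to $N[0]$ and $N[1](c)$, where the ordinary unit is an isomorphism.

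The same proof removes hypothesis (R) (Theorem 10), as Gindi suspected was possible.

Several ingredients have known sources.

- Induction on cells for a derived unit is the strategy used for straightening in [HM, HHR].
- Degreewise arguments with free simplicial categories go back to [DK]. The degreewise freeness of $\mathfrak C_\Delta$ is well known [K, 2.4.4.10].
- For $C=*$, Lemma 5 is [K, 1.5.7.3], and forms of Proposition 9 are due to Joyal and to Arakawa [A].
- Versions of Lemma 2 appear in [BR1, G].

## 2. Standard facts

A functor *inverts* a map if it sends it to a weak equivalence. A *cellular colimit* is a coproduct, a pushout along a monomorphism, or the union of a sequence of monomorphisms. When the cofibrations are the monomorphisms, cellular colimits are homotopy colimits.

We recognize pushouts of presheaves as follows. A map of pairs $(Q,P)\to(Y,X)$ is a pushout square if it sends the cells of $Q\setminus P$ bijectively onto those of $Y\setminus X$.

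Besides general model category theory, we use five facts.

**(F1) Cisinski model structures** [C2, §2.4]. The interval $E^1$ and a set $J$ of monomorphisms generate a combinatorial model structure on $\widehat\Theta$. Its cofibrations are the monomorphisms, and the maps in $J$ are trivial cofibrations. A left adjoint out of $\widehat\Theta$ is left Quillen if it preserves cofibrations and inverts $J$ and all projections $X\times E^1\to X$.

**(F2) Eilenberg–Zilber categories** [C2, §1.3; BR1, §§3–4]. These are the Reedy categories in which every degeneracy has a section, and parallel degeneracies with the same sections are equal. Over such a category:

- Every element of a presheaf is uniquely a degeneracy of a nondegenerate element.
- Every monomorphism is a transfinite composite of pushouts of boundary inclusions $\partial c\subseteq c$.
- Every monomorphism of contravariant diagrams in a presheaf category is a Reedy cofibration, where the cofibrations are the monomorphisms.
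- (*Cell induction.*) A class of presheaves that contains the representables and is closed under cellular colimits contains all presheaves.

**(F3)** [C1, 2.1.10]. A colimit-preserving functor from simplicial sets to a presheaf category preserves monomorphisms if it sends $\partial\Delta^1\to\Delta^1$ to a monomorphism.

**(F4) Enriched categories** [HTT, §A.3.2]. The model categories $\mathrm{Cat}_{\mathcal V}$ and $\mathrm{Cat}_{\mathcal V_S}$ are left proper and combinatorial. In both, the cofibrations are generated by $\varnothing\to[0]$ and the maps $[1](A')\to[1](A)$ for monomorphisms $A'\to A$. The fibrant objects are those whose hom-objects are fibrant in $\mathcal V$, respectively $\mathcal V_S$.

A map in $\mathrm{Cat}_{\mathcal V}$ is a weak equivalence when it is one on hom-objects and is essentially surjective on the homotopy categories $\pi_0D\langle *\rangle$. In particular, a map that is a Dwyer–Kan equivalence at every $c$ is a weak equivalence.

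**(F5) The classical Quillen adjunction** [HTT, §§1.1.5 and 2.2.5]. For $n\ge1$, put $I=NP_{0n}\cong(\Delta^1)^{n-1}$. Then $\mathfrak C_\Delta\partial\Delta^n\to\mathfrak C_\Delta\Delta^n$ is a pushout of $[1](\partial I)\to[1](I)$, and $\mathfrak C_\Delta$ is left Quillen.

This fact does not depend on the classical equivalence. For an inner horn, the same pushout description holds with an open box in place of $\partial I$. For an ordinary category $B$, the map $\mathfrak C_\Delta NB\to B$ is the standard free resolution [R, §6], hence a weak equivalence. Thus $\mathfrak C_\Delta$ inverts $K\times E^1\to K$ for $K=\Delta^n$, and then for all $K$ by cell induction. Now (F1) applies.

## 3. Presheaves on $\Theta$

**Lemma 2.** *$\Theta$ is an Eilenberg–Zilber category.*

*Proof.* Taking $r=0$ in (R) gives $\dim *=0$. Hence every map $c\to *$ is a degeneracy and has a section, so all hom-sets of $C$ are nonempty.

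Put $\dim[n](c)=n+\sum\dim c_j$. Call $(\alpha,a):[p](d)\to[n](c)$ a *degeneracy* if $\alpha$ is surjective and every $a_j$ is a degeneracy. Call it a *face* if $\alpha$ is injective and every tuple
$$d_i\longrightarrow\prod_{\alpha(i-1)<j\le\alpha(i)}c_j$$
is nondegenerate. By (R), such a tuple is nondegenerate exactly when it is monic. Both classes are therefore closed under composition.

Every map factors uniquely as a degeneracy followed by a face: factor $\alpha$, and then factor each nonempty tuple using (F2). Nonidentity degeneracies lower dimension. Nonidentity faces raise it, by (R) if $p<n$ and by the Reedy axioms of $C$ if $p=n$.

A section of a degeneracy $(\alpha,a)$ consists of a section of $\alpha$, a section of each $a_j$, and arbitrary maps of $C$ in the remaining components. Since hom-sets are nonempty, every choice of sections of $\alpha$ and the $a_j$ occurs. So $(\alpha,a)$ has sections, and they determine $\alpha$ and each $a_j$. ∎

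For a simplicial object $Y$ in $\widehat\Theta$, define its *realization* by
$$|Y|=\int^{[m]}Y_m\times E^m.$$
Realization preserves colimits and sends a constant simplicial object to its value.

**Lemma 3.** *Realization preserves monomorphisms. It inverts $Y\to Y'$ if either*

*(a) every $Y_m\to Y'_m$ is a weak equivalence in $\widehat\Theta$, or*

*(b) every $Y(\theta)\to Y'(\theta)$ is a weak homotopy equivalence.*

*Proof.* Extend $E^\bullet$ by colimits to a functor $E:\mathrm{sSet}\to\widehat\Theta$. It preserves monomorphisms by (F3).

A map into $E^m$ is just a function from vertices to $\{0,\dots,m\}$. Hence $X\times E^m\to X$ is a trivial fibration. Each monomorphism $X\to X'$ therefore gives a Reedy cofibration of cosimplicial frames $X\times E^\bullet\to X'\times E^\bullet$, which is trivial if $X\to X'$ is. By the pushout-product property of frames [Ho, §5.4],
$$X\otimes K=X\times E(K)$$
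is a left Quillen bifunctor, where simplicial sets carry the Kan–Quillen model structure.

By the co-Yoneda lemma,
$$|Y|=\int^{[m]}Y_m\otimes\Delta^m\cong\int^{\theta}N\theta\otimes Y(\theta).$$
The coend of a left Quillen bifunctor over a Reedy category is a left Quillen bifunctor for the Reedy structures [HTT, A.2.9.26]. The diagrams $\Delta^\bullet$ and $\theta\mapsto N\theta$ are Reedy cofibrant, since their latching maps are boundary inclusions. By (F2) and Lemma 2, monomorphisms $Y\to Y'$ are Reedy cofibrations in either direction. In particular, every $Y$ is Reedy cofibrant in either direction.

The first coend now gives preservation of monomorphisms and (a). The second gives (b). ∎

**Lemma 4.** *Every labelled horn inclusion $\Lambda^n_k(A,A')\subseteq N[n](A)$ is a trivial cofibration.*

*Proof.* Build each $A_j$ from $A'_j$ by a well-ordered sequence of attachments of boundary inclusions. The *rank* of an element of $A_j\setminus A'_j$ is the index of the attachment that creates it.

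A cell outside the horn has all $n$ labels $a_j$, none of them in $A'_j$, so it has a vector of ranks. Each of its restrictions either lies in the horn or has a rank vector that is componentwise no larger. We may therefore adjoin the missing cells one rank vector at a time, in lexicographic order.

A rank vector specifies maps $c_j\to A_j$. The induced map $N[n](c)\to N[n](A)$ sends $\Lambda^n_k(c,\partial c)$ into the part already built. It sends the complement bijectively onto the cells with that rank vector. So each step is a pushout of a map in $\mathcal J$. ∎

## 4. The nerve of a free category

By a *graph* we mean a presheaf on $C$ of reflexive directed graphs with a constant vertex set. A graph $G$ generates a free $\widehat C$-category $FG$, whose arrows at $c$ are the paths of nonidentity edges at $c$. The functor $F$ preserves monomorphisms.

Restriction along a map of $C$ does not increase the length of a path. Hence the strings of total length at most $1$ form a subpresheaf
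$$\operatorname{Sp}G\subseteq NFG.$$
Its value at $[p](d_1,\dots,d_p)$ is the union of the $p$ edge sets of $G$ at $d_1,\dots,d_p$, glued along their identity edges. For $p=0$ it is the vertex set. Thus $\operatorname{Sp}$ preserves colimits and monomorphisms.

**Lemma 5.** *The inclusion $\operatorname{Sp}G\subseteq NFG$ is a trivial cofibration.*

*Proof.* Take a string of total length $\ell\ge2$. Delete its identities. If the first remaining path has length greater than $1$, split off its first edge. The result is a string of $n\ge2$ paths, through vertices $x_0,\dots,x_n$, with positive lengths $\ell_1=1,\ell_2,\dots,\ell_n$. Call $t=(x_\bullet,\ell_\bullet)$ the *type* of the original string, and $(\ell,n)$ its *weight*. Order weights lexicographically.

Given a type $t$, let $A_j\subseteq FG(x_{j-1},x_j)$ consist of the paths of length at most $\ell_j$. Let $A'_j$ consist of those of length less than $\ell_j$. Composition defines a map
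$$\phi_t:N[n](A)\longrightarrow NFG.$$

A cell $(\alpha,a)$ lies outside $\Lambda^n_1(A,A')$ exactly when the image of $\alpha$ is $[n]$ or $[n]\setminus\{1\}$, and every $a_j$ has length $\ell_j$. By unique factorization of paths, $\phi_t$ sends these cells bijectively onto the strings of type $t$.

Now let $(\alpha,a)$ lie in the horn. If some $a_j$ lies in $A'_j$, or if $\alpha$ misses $0$ or $n$, then its image has total length less than $\ell$. Otherwise $\alpha$ misses a vertex in $\{2,\dots,n-1\}$, and its image has weight $(\ell,n')$ with $n'<n$.

Starting from $\operatorname{Sp}G$, adjoin the images of the maps $\phi_t$ in order of weight. By the last two paragraphs, each step is a pushout of a coproduct of labelled horn inclusions, and the union is $NFG$. Apply Lemma 4. ∎

Each $[n](c_1,\dots,c_n)$ is free on a linear graph. As a special case, the spine inclusion
$$N[1](c_1)\vee\dots\vee N[1](c_n)\longrightarrow N[n](c_1,\dots,c_n)\tag{1}$$
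is a weak equivalence.

## 5. The rigidification

**Lemma 6.** *For each $m\ge0$ there is a functor $G_m$ from $\widehat\Theta$ to graphs, preserving colimits and monomorphisms, with $(\mathfrak CX)_m\cong FG_mX$ naturally in $X$.*

*Proof.* It suffices to treat $C=*$ and apply the result to each $X\langle c\rangle$.

An arrow $i\to j$ of $(\mathfrak C_\Delta\Delta^n)_m$ is a chain $U_0\subseteq\dots\subseteq U_m$ in $P_{ij}$. Let $G_m\Delta^n$ be the graph of chains with $U_0=\{i,j\}$, the chains with $i=j$ being the identities. Cutting a chain at the points of $U_0$ shows that this graph freely generates $(\mathfrak C_\Delta\Delta^n)_m$.

Maps of $\Delta$ act by direct image, and so preserve these graphs. Extend $G_m$ by colimits. Both $FG_m$ and $(\mathfrak C_\Delta-)_m$ preserve colimits, so they agree. Finally, $G_m$ preserves monomorphisms by (F3). ∎

The edges of $G_m\Delta^r$ outside $G_m\partial\Delta^r$ are those with $U_m=[r]$. By the skeletal filtration, a nonidentity edge of $G_mK$ is therefore uniquely specified by
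$$\text{a nondegenerate }r\text{-simplex of }K\ \ (r\ge1)\quad\text{and a chain}\quad\{0,r\}=U_0\subseteq\dots\subseteq U_m=[r].\tag{2}$$

The canonical functors $\mathfrak C_\Delta NB\to B$ give a map $q:\mathfrak CN\theta\to\theta$, natural in $\theta$.

**Lemma 7.** *For $\theta=[n](c_1,\dots,c_n)$ we have*
$$(\mathfrak CN\theta)(i,j)\cong\theta(i,j)\times NP_{ij}.$$
*Composition is componentwise, and $q$ is the first projection.*

*Proof.* Fix $c$ and put $K=N(\theta\langle c\rangle)$. The map $q$ and the projection $K\to\Delta^n$ define a functor from the left side to the right side, natural in $c$.

In degree $m$, the right side is free on the pairs $(a,U_\bullet)$ with $i<j$, $a\in\theta(i,j)(c)$ and $U_0=\{i,j\}$. A nondegenerate simplex of $K$ from $i$ to $j$ is specified by such an $a$ together with its vertex set $U\in P_{ij}$. Taking $U=U_m$ in (2) shows that the functor is a bijection on free generators. ∎

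**Lemma 8.** *The functor $\mathfrak C:\widehat\Theta\to\mathrm{Cat}_{\mathcal V}$ is left Quillen.*

*Proof.* Given $X\subseteq Y$, put $Z_c^n=X\langle c\rangle\cup\operatorname{sk}_nY\langle c\rangle$. This filtration is natural in $c$, so applying $\mathfrak C_\Delta$ filters $\mathfrak CX\to\mathfrak CY$. Step $0$ adjoins objects.

For $n\ge1$, let $A_{xy}(c)$ be the set of $n$-simplices of $Y\langle c\rangle$ with first vertex $x$ and last vertex $y$. Let $A'_{xy}(c)$ consist of those in $Z_c^{n-1}$. With $I$ as in (F5), step $n$ is a pushout of the cofibration
$$\coprod_{x,y}[1](A'_{xy}\times I\,\cup\,A_{xy}\times\partial I)\longrightarrow\coprod_{x,y}[1](A_{xy}\times I).$$
Indeed, at each $c$, both step $n$ and this pushout attach one copy of $[1](\partial I)\to[1](I)$ for each element of $A_{xy}(c)\setminus A'_{xy}(c)$. So $\mathfrak C$ preserves cofibrations.

The functor $X\mapsto X\langle c\rangle$ sends a labelled horn inclusion to a pushout of copies of $\Lambda^n_k\to\Delta^n$, one for each element of $\prod_j(A_j(c)\setminus A'_j(c))$. It sends $X\times E^1\to X$ to the corresponding projection for $X\langle c\rangle$. These are Joyal equivalences. By (F5) and (F4), $\mathfrak C$ inverts $\mathcal J$ and the projections. Apply (F1). ∎

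## 6. The coherent nerve as a realization

For a $\mathcal V$-category $D$, write $N(D_\bullet)$ for the simplicial object $[m]\mapsto N(D_m)$. Its value at $[n](c_1,\dots,c_n)$ is the simplicial set
$$\coprod_{x_0,\dots,x_n}\ \prod_{i=1}^nD(x_{i-1},x_i)(c_i).\tag{3}$$

Choose a functorial fibrant replacement $D\to RD$ that is the identity on objects. One is obtained from any functorial fibrant replacement $r:D\to D'$ by setting $RD(x,y)=D'(rx,ry)$.

**Proposition 9.** *There is a natural zigzag of weak equivalences between $\mathfrak NRD$ and $|N(D_\bullet)|$.*

*Proof.* By (3) and Lemma 3(b), the map $|N(D_\bullet)|\to|N((RD)_\bullet)|$ is a weak equivalence. So it suffices to compare $\mathfrak ND$ with $|N(D_\bullet)|$ for fibrant $D$.

Let $D^{\Delta^m}$ have the objects of $D$ and hom-objects $D(x,y)^{\Delta^m}$. Since each $\theta$ is discrete, $N(D_m)(\theta)=\operatorname{Hom}(\theta,D^{\Delta^m})$. We obtain maps of simplicial objects
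$$\mathfrak ND\longrightarrow\mathfrak N(D^{\Delta^\bullet})\xleftarrow{\ q^*\ }N(D_\bullet).$$

Each $D\to D^{\Delta^m}$ is a weak equivalence between fibrant objects. By Lemmas 8 and 3(a), realization inverts the left map.

At $\theta$, the right map is
$$q^*:\operatorname{Hom}(\theta,D^{\Delta^\bullet})\longrightarrow\operatorname{Hom}(\mathfrak CN\theta,D^{\Delta^\bullet}).$$
By Lemma 7, $q$ has a section $s$, given on $\theta(i,j)$ by $s(a)=(a,[i,j])$. The inclusions $U\subseteq[i,j]$ define homotopies
$$h:(\mathfrak CN\theta)(i,j)\times\Delta^1\longrightarrow(\mathfrak CN\theta)(i,j)$$
from the identity to $sq$. These respect identities and composition, because $[i,j]\cup[j,k]=[i,k]$.

They therefore induce a homotopy from the identity to $q^*s^*$. Explicitly, a functor $f:\mathfrak CN\theta\to D^{\Delta^m}$ and a map $\tau:\Delta^m\to\Delta^1$ are sent to the functor $(b,u)\mapsto f(h(b,\tau u),u)$.

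Since also $s^*q^*=\mathrm{id}$, the right map is a homotopy equivalence at every $\theta$. Realization inverts it by Lemma 3(b). ∎

## 7. Proof of Theorem 1

Put $\Psi=\mathfrak NR\mathfrak C$, and let $\eta:\mathrm{id}\to\Psi$ be the derived unit. Every object of $\widehat\Theta$ is cofibrant, so $\Psi$ preserves weak equivalences.

For (A), it suffices to show that $\eta$ is a weak equivalence and that $\mathfrak N$ reflects weak equivalences between fibrant objects [Ho, 1.3.16].

### Step 1. $\Psi$ sends cellular colimits to homotopy colimits

Put $\Phi_mX=N((\mathfrak CX)_m)$. By Lemmas 5 and 6, there is a weak equivalence
$$\operatorname{Sp}G_mX\longrightarrow NFG_mX=\Phi_mX,$$
natural in $X$. Both functors preserve monomorphisms, and the first preserves colimits. Hence, for every cellular colimit $X=\operatorname{colim}X_i$, the canonical map
$$\operatorname{colim}_i\Phi_mX_i\longrightarrow\Phi_mX$$
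is a weak equivalence.

These canonical maps are simplicial in $m$. (The graphs $G_mX$ are not, but we used them only for one $m$ at a time.) By Lemma 3(a),
$$\operatorname{colim}_i|\Phi_\bullet X_i|\longrightarrow|\Phi_\bullet X|$$
is a weak equivalence. Its source is again a cellular colimit, hence a homotopy colimit. By Proposition 9, $|\Phi_\bullet-|$ is naturally weakly equivalent to $\Psi$. This proves Step 1.

### Step 2. The derived unit is a weak equivalence

Let $\mathcal K$ be the class of $X$ for which $\eta_X$ is a weak equivalence. It is invariant under weak equivalence. By Step 1, it is closed under cellular colimits.

The simplicial sets $NP_{ij}$, $i\le j$, are connected. So Lemma 7 shows that $q^*:NB\to\mathfrak NB$ is an isomorphism for every discrete $B$. Such a $B$ is also fibrant: maps into a discrete simplicial presheaf factor through $\pi_0$, and trivial cofibrations induce isomorphisms on $\pi_0$.

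For $\theta=[0]$ or $[1](c)$, Lemma 7 gives $\mathfrak CN\theta\cong\theta$. Thus $\mathfrak CN\theta$ is fibrant and the ordinary unit at $N\theta$ is an isomorphism. Hence $N[0]$ and all $N[1](c)$ lie in $\mathcal K$.

By (1), all representables lie in $\mathcal K$. By cell induction, so does every presheaf.

### Step 3. $\mathfrak N$ reflects weak equivalences between fibrant objects

Write $\operatorname{Map}$ for derived mapping spaces. By (F4), $A\mapsto[1](A)$ is a left Quillen functor from $\mathcal V$ to $\mathcal V$-categories under $[1](\varnothing)=[0]\sqcup[0]$. Its right adjoint is $(D,x,y)\mapsto D(x,y)$. For fibrant $D$, we therefore have a natural homotopy fibre sequence over the point $(x,y)$:
$$\operatorname{Map}(A,D(x,y))\longrightarrow\operatorname{Map}([1](A),D)\longrightarrow\operatorname{Map}([0]\sqcup[0],D).\tag{4}$$

Let $f:D\to D'$ be a map of fibrant objects such that $\mathfrak Nf$ is a weak equivalence. By adjunction, $\operatorname{Map}(\mathfrak CX,f)$ is a weak equivalence for every $X$. Apply this to $X=N[1](c)$ and $X=N[0]\sqcup N[0]$. Then (4), with $A=c$, shows that every map
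$$D(x,y)(c)\longrightarrow D'(fx,fy)(c)$$
is a weak equivalence.

Moreover, $\mathfrak Nf$ is a homotopy equivalence for the cylinder $-\times E^1$. So each object $y$ of $D'$ is joined to some $fx$ by a map $E^1\to\mathfrak ND'$. The homotopy category of $\mathfrak CE^1$ is the free isomorphism, so the adjoint map shows that $fx\cong y$ in $\pi_0D'\langle *\rangle$.

Thus $f$ is a weak equivalence. This proves (A).

### Step 4. Localization

We first construct a natural weak equivalence
$$\mathfrak C\Sigma A\longrightarrow[1](A),\tag{5}$$
using the comparison map of [HTT, §2.2.2].

For a simplicial set $K$, put $\sigma K=(K\star\Delta^0)\sqcup_K\Delta^0$. Then $(\Sigma A)\langle d\rangle\cong\sigma(A(d))$. Indeed, both sides preserve colimits as functors to bipointed simplicial sets. For $A=c\times\Delta^n$, both consist of $\operatorname{Hom}(d,c)$ copies of $\Delta^{n+1}/\Delta^n$, glued at their two vertices. It therefore suffices to construct (5) for $C=*$.

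The monotone maps
$$P_{i,n+1}\to[n],\qquad U\mapsto\max(U\setminus\{n+1\})\qquad(i\le n)$$
define a functor $\mathfrak C_\Delta\sigma\Delta^n\to[1](\Delta^n)$, natural in $[n]$. Extend it by colimits to $\mathfrak C_\Delta\sigma K\to[1](K)$.

The inclusion $\Delta^n\vee\Delta^1\subseteq\Delta^{n+1}$ is a Joyal trivial cofibration, by (1) and two-out-of-three. So is its pushout $\Delta^1\to\sigma\Delta^n$. Hence $[1]$ maps compatibly, by weak equivalences, to $\mathfrak C_\Delta\sigma\Delta^n$ and to $[1](\Delta^n)$. This proves the claim for $K=\Delta^n$.

Both sides preserve colimits and cofibrations as functors of $K$ with values in bipointed simplicial categories. Cell induction gives the claim for all $K$, and (5) follows.

A Quillen equivalence remains one after localizing its source at a set of maps and its target at their derived images [Hi, 3.3.20]. By (A) and (5), we obtain a Quillen equivalence
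$$\mathfrak C:L_{\Sigma S}\widehat\Theta\rightleftarrows L_{[1](S)}\mathrm{Cat}_{\mathcal V}:\mathfrak N.$$

By (4), a fibrant $\mathcal V$-category is $[1](S)$-local exactly when all its hom-objects are $S$-local. Thus $L_{[1](S)}\mathrm{Cat}_{\mathcal V}$ and $\mathrm{Cat}_{\mathcal V_S}$ have the same cofibrations and the same fibrant objects. These data determine a model structure [J, E.1.10], so the two coincide. This proves (B). ∎

## 8. Removing the Reedy hypothesis

Let $C$ now be any small category with a terminal object. Choose a set $\mathcal B$ of monomorphisms generating all monomorphisms of $\widehat C$ under pushouts, transfinite composition and retracts [C1, 1.2.27]. Give $\widehat\Theta$ the Cisinski model structure generated by $E^1$ and two families of maps:

1. the labelled horn inclusions with every $A'_j\to A_j$ in $\mathcal B$;
2. the maps $|u|$, where $u$ ranges over a set of generating trivial cofibrations for the injective model structure on simplicial presheaves on $\Theta$.

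The maps $|u|$ are monomorphisms, since that part of Lemma 3 did not use (R). They impose regularity in the sense of [C1, §3.4], as Gindi proposed in the "Questions" section of [G]. When (R) holds, Lemmas 3 and 4 show that this is the horizontal Joyal model structure.

**Theorem 10.** *With this model structure, (A) and (B) hold for every small category $C$ with a terminal object.*

*Proof.* Only four points in the preceding proof change.

*Lemma 3(b).* By construction, realization is left Quillen for the injective model structure, in which every object is cofibrant. So it inverts objectwise weak equivalences.

*Lemma 4.* The horn inclusion is functorial in the pairs $(A_j,A'_j)$. By passing to retracts, we may assume that each $A_j$ is built from $A'_j$ by attaching maps of $\mathcal B$. The same rank argument then applies.

*Lemma 8.* We must check that $\mathfrak C$ also inverts the maps $|u|$. We have $|u|\langle c\rangle=|u\langle c\rangle|$, where the right side is the realization for $C=*$. This is a Joyal equivalence by Lemma 3(b) for $C=*$. Apply (F5) and (F4).

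*The cell induction in Step 2.* As before, $\mathcal K$ contains every $N\theta$. It therefore contains $N\theta\otimes\Delta^m$, and then every $N\theta\otimes K$ by cell induction on $K$.

Regard $X\in\widehat\Theta$ as a constant simplicial presheaf. The small object argument gives an objectwise weak equivalence $Y\to X$, where $Y$ is built in a sequence of steps by attaching coproducts of maps $N\theta\times\partial\Delta^m\to N\theta\times\Delta^m$. Then $|Y|\in\mathcal K$, and $|Y|\to|X|=X$ is a weak equivalence. Hence $X\in\mathcal K$. ∎
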